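\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathcal{F}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\title{On a square-root gap below the line $K^2=9\chi$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study which surfaces can be dominated by a minimal surface of general type with $K^2=9\chi-k$ and $k$ small compared with $\chi$. If $K^2>2688\,k^2$, every such surface is dominated by a base change of a fibration defined over a number field. All other surfaces therefore keep the surfaces that dominate them at distance at least a constant times $\sqrt\chi$ from the Bogomolov--Miyaoka--Yau line. We show that this order is attained for each of them. For a transcendental surface with ample cotangent bundle we obtain the stronger bound $4k\ge\sqrt{K^2}-2$, and a bound that is linear in the degree of the pullback of a polarization.

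\medskip
\noindent Keywords: surfaces of general type; ball quotient surfaces; fields of definition; foliations.

\medskip
\noindent 2020 MSC: Primary 14J29; Secondary 14D06, 14J10, 32S65.
\end{abstract}

\section{Introduction}

Let $X$ be a minimal complex surface of general type. We measure its distance from the Bogomolov--Miyaoka--Yau line by
\[
k=9\chi-K^2\ge 0,\qquad\text{or by}\qquad \delta=3c_2-K^2=4k .
\]
The surfaces with $k=0$ are the ball quotients. They have infinite fundamental group. They are also rigid \cite{CV}, hence defined over number fields \cite{Sh}. A basic problem in the geography of surfaces is to decide how far such properties persist below the line.

For the fundamental group, Roulleau and Urz\'ua \cite{RU} found simply connected surfaces with $K^2/\chi\to 9$. Rito and Roulleau \cite{RR} derived from the Cartwright--Steger surface an infinite tower with $k=18$, whose members they conjecture to be simply connected. For rigidity, Stover and Urz\'ua \cite{SU} constructed rigid surfaces with $k>0$ and $K^2/\chi\to9$. On the other hand, a ramified base change of a fibration has moduli and can stay close to the line \cite{So,V}. Reider \cite{Re1,Re2} showed that, when $3K^2>8c_2$, infinitesimal deformations are governed by curves whose degree is bounded in terms of $\delta$.

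In this paper we determine how far the arithmetic property persists. We say that a surface is \emph{transcendental} if it has no birational model over $\Qb$. We say that it is \emph{arithmetically fibred} if it is dominated by $X_0\times_{B_0}B$, where $X_0\to B_0$ is a fibration defined over $\Qb$ and $B\to B_0$ is any finite map of complex curves. Surfaces defined over $\Qb$ are arithmetically fibred.

\begin{theorem}\label{main}
Let $Y$ be a smooth projective surface.
\begin{itemize}
\item[a)] If $Y$ is not arithmetically fibred, then every minimal surface of general type that dominates $Y$ satisfies $K^2\le 2688\,k^2$.
\item[b)] In all cases, $Y$ is dominated by surfaces with ample canonical class, $\chi\to\infty$ and $k=O(\sqrt\chi)$.
\end{itemize}
\end{theorem}

The constant in a) does not depend on $Y$. The hypothesis holds for transcendental simple abelian surfaces, for products of two transcendental curves, and for transcendental surfaces with ample cotangent bundle (Corollary~\ref{examples}). In the last case we prove more.

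\begin{theorem}\label{ample}
Let $Y$ be a transcendental surface with ample cotangent bundle, and let $H$ be an ample divisor on $Y$. There is a constant $c>0$ such that, for every dominant map $\pi:X\to Y$ from a minimal surface of general type,
\[
4k\ge\sqrt{K_X^2}-2\qquad\text{and}\qquad k\ge c\,K_X\cdot\pi^*H .
\]
Both bounds have the right order of magnitude.
\end{theorem}

Our starting point is Reider's inequality, which we reprove in Section~\ref{sec:ext} in the form we need. Theorem~\ref{ample} follows from it in Section~\ref{sec:ample}. The main work is in Section~\ref{sec:polar}. There we study the poles of the vector field that the inequality produces on a family of surfaces. We use the Camacho--Sad formula \cite{CaS} and the chains of rational curves familiar from foliated and open surfaces \cite{Br,McQ,Miy}. Section~\ref{sec:examples} contains the examples.

These results concern fields of definition. They do not settle the conjecture of \cite{RR}, nor do they give the least value of $k$ for a simply connected surface.

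\section{Extensions of the cotangent bundle}\label{sec:ext}

We use two results of Bogomolov type. First, a line subsheaf of $\Omega_X$ is never big \cite{Bo}. Second, a torsion-free Higgs sheaf of rank $r$ that is semistable for an ample divisor satisfies $2rc_2\ge(r-1)c_1^2$ \cite{Si,La}.

The next statement is essentially due to Reider \cite{Re1,Re2}.

\begin{proposition}\label{reider}
Let $X$ be a minimal surface of general type with $K^2>8\delta$, and let
\[
0\to\OO_X\to\FF\to\Omega_X\to0
\]
be an exact sequence. There are a divisor $D\ge0$ and a map $\FF\to\OO_X(D)$, surjective off a finite set, that extends the inclusion $\OO_X\to\OO_X(D)$. They satisfy
\[
K D-2D^2\le\delta,\qquad KD\le K^2/4,\qquad KD\le2\delta .
\]
\end{proposition}

\begin{proof}
Let $M\subset\Omega_X$ be a saturated line subsheaf with $KM>0$. Since $M$ is not big, $M^2\le0$. Hence
\[
KM\le M(K-M)\le c_2<3K^2/8 .
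\]
The degrees of line subsheaves of $\Omega_X$ with respect to a fixed ample divisor $A$ are bounded above. So for $H=K+\varepsilon A$, with $\varepsilon>0$ small and rational, every line subsheaf $M\subset\Omega_X$ satisfies $HM<HK/2$.

Give $\FF\oplus\OO_X$ the Higgs field that vanishes on $\OO_X$ and maps $\FF$ onto $\OO_X\otimes\Omega_X$. This Higgs bundle has slope $HK/4$. It is unstable, because
\[
8c_2-3K^2=(8\delta-K^2)/3<0 .
\]
Its maximal destabilizing subsheaf is unique. Rescaling the summand $\FF$ only rescales the Higgs field, so this subsheaf is the sum of a subsheaf $\mathcal A\subset\FF$ and of either $0$ or $\OO_X$.

In the first case $\mathcal A$ lies in the kernel of $\FF\to\Omega_X$ and has degree at most $0$. So the subsheaf is $\mathcal A\oplus\OO_X$. If the image of $\mathcal A$ in $\Omega_X$ had rank at most $1$, the slope would be less than $HK/4$ by the first paragraph. Thus $\mathcal A$ has rank $2$ and injects into $\Omega_X$.

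The quotient $\FF/\mathcal A$ is torsion-free of rank $1$, and $\OO_X$ maps injectively to it. So it equals $\OO_X(D)\otimes I_W$, with $D\ge0$ and $W$ finite, and $c_1(\mathcal A)=K-D$. The slope condition reads $HD<HK/4$. For $\varepsilon$ small this gives $KD\le K^2/4$.

As $\mathcal A\oplus\OO_X$ is semistable, $3c_2(\mathcal A)\ge(K-D)^2$. Therefore
\[
3c_2\ge (K-D)^2+3(K-D)D=K^2+KD-2D^2 .
\]
Finally, the Hodge index theorem gives $D^2\le (KD)^2/K^2\le KD/4$, so $KD\le2\delta$.
\end{proof}

\section{Surfaces with ample cotangent bundle}\label{sec:ample}

Let $\partial$ be a derivation of the field $\CC$ and let $V$ be a smooth complex variety. Pushing out the sequence
\[
0\to\OO_V\otimes\Omega_{\CC/\QQ}\to\Omega_{V/\QQ}\to\Omega_V\to0
\]
along $\partial$ gives an extension $\FF_V$ of $\Omega_V$ by $\OO_V$. A morphism $u:V\to V'$ induces a map $u^*\FF_{V'}\to\FF_V$ that is the identity on $\OO_V$. If $V$ is defined over $\Qb$, the extension splits.

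Let $Y$ and $H$ be as in Theorem~\ref{ample}. Write $Y$ as a generic fibre of a family defined over $\Qb$. This family is not isotrivial, so its Kodaira--Spencer map is nonzero at the generic point. We may therefore fix $\partial$ such that $\FF_Y$ does not split.

Let $\PP(\FF_Y)$ be the bundle of one-dimensional quotients, with tautological class $\xi$. The divisor $\PP(\Omega_Y)$ has class $\xi$, and $\xi$ is ample on it. In particular $\xi$ is nef.

\begin{lemma}\label{null}
The class $\xi$ is big. The subvarieties $V$ of positive dimension with $\xi^{\dim V}V=0$ are the complete curves disjoint from $\PP(\Omega_Y)$. They are finite in number, and for some $\varepsilon>0$ their union is the stable base locus of $\xi-\varepsilon H$.
\end{lemma}

\begin{proof}
If $V$ meets $\PP(\Omega_Y)$, then $\xi^{\dim V}V>0$ by ampleness on that divisor. If it does not, then $V$ is finite over its image in $Y$, since the complement of $\PP(\Omega_Y)$ is affine over $Y$. If this image were $Y$, the extension would split on the normalization of $V$, and then on $Y$ by taking the trace. So $V$ is a curve. The last assertion is Nakamaye's theorem \cite[Theorem 10.3.5]{Laz}, which identifies the augmented base locus of a nef and big class with the union of such subvarieties.
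\end{proof}

\begin{proof}[Proof of the inequalities in Theorem~\ref{ample}]
The map $\pi$ is a morphism, because $Y$ contains no rational curves.

Suppose first that $K^2\le8\delta$. Then $\delta\ge K^2/8\ge\sqrt{K^2}-2$. Moreover $K_Y$ is ample and $K-\pi^*K_Y$ is effective, so $K\cdot\pi^*H$ is at most a constant times $K^2$. Both inequalities follow.

Now suppose that $K^2>8\delta$, and apply Proposition~\ref{reider} to $\FF_X$. The composite $\pi^*\FF_Y\to\FF_X\to\OO_X(D)$ is nonzero. On some blowup $\rho:X'\to X$ it defines a morphism $\sigma:X'\to\PP(\FF_Y)$ over $Y$ such that $\rho^*D-M$ is effective, where $M=\sigma^*\xi$.

The image of $\sigma$ is a surface, so $M^2\ge1$ by Lemma~\ref{null}. The Hodge index theorem gives
\[
\sqrt{K^2}\le\rho^*K\cdot M\le KD\le K^2/4 .
\]
The function $x-2x^2/K^2$ increases on $[0,K^2/4]$. Hence
\[
\delta\ge KD-2D^2\ge KD-2(KD)^2/K^2\ge\sqrt{K^2}-2 .
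\]
By Lemma~\ref{null} again, a multiple of $M-\varepsilon\rho^*\pi^*H$ is effective. So $2\delta\ge KD\ge\varepsilon K\cdot\pi^*H$.
\end{proof}

\begin{corollary}\label{examples}
The following surfaces are not arithmetically fibred:
\begin{itemize}
\item[a)] a transcendental surface with ample cotangent bundle;
\item[b)] a simple abelian surface not defined over $\Qb$;
\item[c)] a product of two curves, neither of which is defined over $\Qb$.
\end{itemize}
\end{corollary}

\begin{proof}
An arithmetically fibred surface contains infinitely many curves that are images of curves $C$ defined over $\Qb$, namely the images of the fibres above $B_0(\Qb)$.

In case a), a nonconstant map $u:C\to Y$ gives a retraction $u^*\FF_Y\to\FF_C\to\OO_C$. So $u$ lifts to a curve disjoint from $\PP(\Omega_Y)$, and Lemma~\ref{null} leaves only finitely many images. In case b) the surface would be a quotient of the Jacobian of $C$. In case c) one of the factors would be dominated by $C$. Either would then be defined over $\Qb$.
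\end{proof}

\section{The polar divisor of a family}\label{sec:polar}

By a \emph{pencil} we mean a morphism onto a smooth curve with connected fibres. If its genus is $g\ge2$, its \emph{moduli curve} is the closure in $M_g$ of the set of its smooth fibres.

Throughout this section we assume that
\[
K^2>168\,\delta^2=2688\,k^2 .
\]
In particular $K^2>8\delta$ and $K^2>8\chi$. Minimal surfaces with an isotrivial pencil satisfy $K^2\le8\chi$ \cite{Se}, so all our moduli curves have dimension $1$.

A surface with these invariants has at most one pencil of genus $g\le 4k+1$. Indeed, fibres $F_1,F_2$ of two such pencils would satisfy $(F_1+F_2)^2\ge2$ and $K(F_1+F_2)\le4\delta$. This would give $K^2\le8\delta^2$.

\begin{proposition}\label{family}
Let $\mathcal X\to T$ be a non-isotrivial smooth projective family of minimal surfaces of general type over a smooth curve, with $K^2>168\,\delta^2$. Then the general fibre has a pencil of genus at most $4k+1$, and the moduli curve of this pencil is the same for all general fibres.
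\end{proposition}

\subsection{The vector field}

We freely replace $T$ by an open subset of a finite cover. In this way every construction on the geometric generic fibre extends over $T$. Let $t$ be a function on $T$ with $dt$ nowhere zero.

Apply Proposition~\ref{reider} to the geometric generic fibre, taking for $\FF$ the restriction of $\Omega_{\mathcal X}$, with the subsheaf generated by $dt$. We get a rational vector field $v$ on $\mathcal X$ with $v(t)=1$. Its polar divisor cuts out $D$ on a general fibre $X$. Since $D^2\le4\delta^2/K^2<1$, we have $D^2\le 0$, and so
\begin{equation}\label{KD}
KD\le\delta .
\end{equation}

Consider the smooth models of the geometric generic fibre on which the polar divisor of $v$ has simple normal crossing support. Choose one with least Picard number and extend it to a family $\mathcal X'\to T$. On a general fibre we have a birational morphism $\rho:X'\to X$. Write $K'$ for the canonical class of $X'$, $R$ for the polar divisor and $\Delta$ for its support. Then $\rho_*R=D$.

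If $f$ is a local equation of the polar divisor in $\mathcal X'$, then $w=fv$ is holomorphic and does not vanish identically on any component of $\Delta$. As $w(t)=f$, the field $w$ is tangent to $X'$ along $\Delta$.

Let $h$ be a local equation in $\mathcal X'$ of a component of $\Delta$. We call this component \emph{invariant} if $w(h)$ vanishes on it, and \emph{transverse} otherwise. Put
\[
L=R+(\text{sum of the transverse components})\le2R .
\]
For an invariant component $E$, let $g_E$ be its genus and $z_E$ the number of zeros of $w|_E$, counted with multiplicity. Let $a_E$ be the number of points where $E$ meets transverse components.

\begin{lemma}\label{index}
\begin{itemize}
\item[a)] If $C$ is transverse, then $LC\ge0$.
\item[b)] If $E$ is invariant, then $LE=2g_E-2+z_E+a_E$. The field $w$ vanishes wherever two invariant components meet. In particular $(K'+\Delta)E\le LE$.
\item[c)] If $E$ is invariant, then $E^2$ is a sum of local indices at the zeros of $w|_E$. If two invariant components meet at a point where $w$ has a simple zero on each, their indices there are nonzero and inverse to each other.
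\end{itemize}
\end{lemma}

\begin{proof}
For a), the functions $w(h)$ define a nonzero section of $\OO_C(R+C)$. For b), $w|_E$ is a nonzero section of $T_E\otimes\OO_E(R)$, and a vector tangent to two transverse curves is zero.

Part c) is the Camacho--Sad formula \cite{CaS}, whose proof applies in our setting. If $x$ is a local coordinate on $E$, the meromorphic form
\[
\frac{w(h)}{h}\,\frac{dx}{w(x)}
\]
on $E$ depends only on $h$. Replacing $h$ by $uh$ adds $du/u$ to it. So these forms define a meromorphic connection on $\OO_E(E)$, and their residues add up to $E^2$. At a crossing of two invariant components we can write $w=\alpha x\partial_x+\beta y\partial_y+f\partial_t$. If both zeros are simple, then $\alpha$ and $\beta$ are units, and the two residues are the values of $\beta/\alpha$ and $\alpha/\beta$.
\end{proof}

\begin{lemma}\label{chain}
A chain $\Gamma$ of smooth rational curves in $X'$ is negative definite.
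\end{lemma}

\begin{proof}
Otherwise $\Gamma$ supports a nonzero effective nef divisor $Q$. Adjunction gives $(K'+\Gamma)Q\le0$, so $K'Q\le0$. This is impossible because $K'$ is big.
\end{proof}

\subsection{A gap for the volume}

\begin{proposition}\label{gap}
Let $\Delta_0$ be a connected component of $\Delta$ that is not negative definite, and let $L_0$ be the part of $L$ supported on it. Then $L_0=P+N$, where
\begin{itemize}
\item $N$ is an effective $\QQ$-divisor supported on invariant components;
\item $P$ is effective with support $\Delta_0$, and $PE=0$ for every component $E$ of $\Delta_0$.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Step 1: definition of $P$.} Call an invariant component $E$ a \emph{tip} if $LE<0$. Then $E^2<0$, so $z_E\ge1$ by Lemma~\ref{index}c). Hence $(g_E,z_E,a_E)=(0,1,0)$ and $LE=-1$. Call $E$ a \emph{link} if $(g_E,z_E,a_E)=(0,2,0)$; then $LE=0$. A tip meets the rest of $\Delta$ in at most one point, and a link in at most two.

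A \emph{twig} is a maximal chain $E_1,\dots,E_r$ in $\Delta_0$ in which $E_1$ is a tip and the other curves are links. By Lemma~\ref{chain}, $\Delta_0$ is not a chain of rational curves. So distinct twigs are disjoint, and $E_r$ meets one further component. That component is invariant and is neither a tip nor a link. We say that the twig is \emph{attached} to it.

A twig is negative definite. It contains no $(-1)$-curve, since contracting one would contradict the choice of $X'$. So the absolute value $n$ of its determinant is at least $2$. There is a unique $\QQ$-divisor supported on the twig that has degree $-1$ on $E_1$ and degree $0$ on the other $E_j$. It is effective, and its coefficient along $E_r$ is $1/n$.

Let $N$ be the sum of these divisors over all twigs, and put $P=L_0-N$. Then $P$ has degree $0$ on the curves of each twig. Off the twigs its coefficients are positive integers. By negative definiteness, its coefficients on the twigs are positive too.

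\emph{Step 2: $P$ is nef.} For a transverse component $C$, the number $PC=LC$ is a nonnegative integer. Let $E$ be an invariant component outside the twigs. Suppose that $s$ twigs are attached to it, with determinants $n_1,\dots,n_s$. Then $z_E\ge s$ and
\begin{equation}\label{PE}
PE=(2g_E-2+a_E+z_E-s)+\sum_{i=1}^s\Big(1-\frac1{n_i}\Big).
\end{equation}
Assume that $PE<0$. Then $g_E=0$, and $a_E+z_E-s$ is $0$ or $1$.

If it is $0$, then $\Delta_0$ consists of $E$ and its twigs. The divisor $P$ has nonpositive degree on every component and negative degree on $E$. So $\Delta_0$ is negative definite, a contradiction.

If it is $1$, then $s\le1$. As $E$ is neither a tip nor a link, the only possibility is $s=a_E=z_E=1$. Put $E_{r+1}=E$. On the chain $E_1,\dots,E_{r+1}$ the zeros of $w$ are exactly the $r$ nodes of the chain, and they are simple. Let $\lambda_j$ be the index of $E_j$ at $E_j\cap E_{j+1}$. Lemma~\ref{index}c) gives
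\[
E_1^2=\lambda_1,\qquad E_j^2=\lambda_{j-1}^{-1}+\lambda_j\quad(1<j\le r),\qquad E_{r+1}^2=\lambda_r^{-1}.
\]
Set $b_1=1$ and $b_{j+1}=-\lambda_jb_j$. Then $\sum b_jE_j$ is orthogonal to every $E_j$, which contradicts Lemma~\ref{chain}.

\emph{Step 3: $P^2=0$.} A positive number of the form \eqref{PE} is at least $1/42$, as in Hurwitz's bound for automorphisms of curves. The coefficients of $P$ off the twigs are at least $1$. Hence $P^2=0$ or $P^2\ge1/42$. By \eqref{KD},
\begin{equation}\label{KP}
\rho^*K\cdot P\le2KD\le2\delta .
\end{equation}
The Hodge index theorem then gives $P^2\le4\delta^2/K^2<1/42$. So $P^2=0$. Since $P$ is nef with support $\Delta_0$, it has degree $0$ on every component.
\end{proof}

\subsection{The pencil}

\begin{lemma}\label{notdef}
Some connected component of $\Delta$ is not negative definite.
\end{lemma}

\begin{proof}
Suppose that $\Delta$ is negative definite or empty. If a section of $5K'$ on $X'\setminus\Delta$ has polar divisor $G$, then $(5K'+G)G\ge0$, and this bounds $G$. So the spaces $H^0(X'\setminus\Delta,5K')$ are finite-dimensional. After shrinking $T$, they form a vector bundle, on which the Lie derivative along $v$ is a connection.

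A horizontal frame over a small disc in $T$ defines a meromorphic map to a projective space. This map is birational on each fibre and constant along the trajectories of $v$. The images of two nearby fibres thus share an open set, so they coincide. Then nearby fibres of $\mathcal X$ are birational, hence isomorphic, contrary to the hypothesis.
\end{proof}

Fix such a component $\Delta_0$, and let $P$ and $N$ be as in Proposition~\ref{gap}.

\begin{lemma}\label{tau}
There is a holomorphic function with divisor $P$ on a neighbourhood of $\Delta_0$ in $X'$.
\end{lemma}

\begin{proof}
If all components of $\Delta_0$ were invariant, Lemma~\ref{index}b) would give $K'P=(K'+\Delta_0)P\le L_0P=0$. This is impossible, so some component is transverse. By Zariski's lemma the invariant components of $\Delta_0$ form a negative definite set. Let $\nu:X'\to\bar X$ contract them, and let $\bar C$ be the image of $\Delta_0$.

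Write $K'+\Delta_0=\nu^*(K_{\bar X}+\bar C)+G$, with $G$ exceptional. For each contracted curve $E$,
\[
(G-N)E=(K'+\Delta_0-N)E\le PE=0 .
\]
So $G\ge N\ge0$, and $(\bar X,\bar C)$ is numerically log canonical. Every contracted point lies on $\bar C$. These points are therefore log terminal points of $\bar X$, that is, quotient singularities \cite[Section 4.1]{KM}.

After shrinking $T$, the contraction extends to the family. Near each point of $\bar C$ the total space is then the quotient of an open set of $\CC^2\times T$ by a finite group acting freely in codimension $1$.

In such a chart $v$ lifts to a meromorphic vector field. Let $f$ be an equation of its polar divisor, let $h$ be a reduced equation, and put $w=fv$. All components of $\bar C$ are transverse. So the functions $w(h)$ define a section of the orbifold line bundle $\OO_{\bar C}(\nu_*P)$ that is nonzero on every component. Now $P=\nu^*\nu_*P$, so this bundle has degree $0$ on every component. Hence the section vanishes nowhere.

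It follows that $\{h=0\}$ is smooth in each chart and that $w$ is transverse to it. In particular $f$ is a unit times $h^m$ for some $m\geq 1$. Integrating $f$ along the trajectories of $w$ gives a unique holomorphic germ $\tau$ with
\[
v(\tau)=1,\qquad \tau=0\ \text{ on }\{h=0\}.
\]
It is a unit times $h^{m+1}$. By uniqueness these germs are invariant under the finite groups and glue along $\bar C$. On $\bar X$ the resulting function has divisor $\nu_*P$, so its pullback to $X'$ has divisor $P$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{family}]
Let $\tau$ be the function of Lemma~\ref{tau}. For small $c\ne0$, the level sets $\{\tau=c\}$ near $\Delta_0$ are disjoint compact curves homologous to $P$. A connected component $F'$ of a general one moves in a family of disjoint curves. So it is a fibre of a pencil on $X'$. By the Hodge index theorem $P$ is numerically proportional to $F'$. As $P$ is orthogonal to every component of $\Delta$, the curve $\Delta$ is contained in fibres.

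Put $F=\rho_*F'$. By \eqref{KP} we have $KF\le2\delta$, so $F^2\le4\delta^2/K^2<1$. Thus $F^2=0$, and the pencil descends to $X$. Its genus satisfies $2g-2\le2\delta=8k$. We may assume that these pencils form a family over $T$.

A general fibre $F\subset X$ is disjoint from $D$, so $v$ is holomorphic along it. For a short time, the flow of $v$ carries $F$ isomorphically onto a curve in a nearby surface $X_s$. This curve is homologous to the fibres of the pencil of $X_s$, so it is one of them. For a given small time this applies to all fibres close to $F$. The moduli curves of $X$ and $X_s$ therefore have infinitely many points in common, and they are equal.
\end{proof}

\begin{corollary}\label{descent}
Let $X$ be a minimal surface of general type with $K^2>2688\,k^2$. Then either $X$ is defined over $\Qb$, or it has a pencil of genus at most $4k+1$ whose moduli curve is defined over $\Qb$.
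\end{corollary}

\begin{proof}
Suppose that $X$ is not defined over $\Qb$. Then $X$ is a generic fibre of a family of minimal surfaces over a smooth $\Qb$-variety $S$ of positive dimension, whose map to the moduli space has finite fibres. Proposition~\ref{family} applies over every complex curve in $S$.

The points of $S$ whose fibre has a pencil of genus at most $4k+1$ form a countable union of constructible sets defined over $\Qb$. This union contains almost all points of every curve, so one of the sets is dense. After replacing $S$ by an open subset of a finite cover, the pencils form a family defined over $\Qb$. Their moduli curve is constant along every curve in $S$, hence constant. It is defined over $\Qb$, as one sees from a point of $S(\Qb)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}a)]
It is enough to show that a surface $X$ as in Corollary~\ref{descent} is arithmetically fibred. This is clear if $X$ is defined over $\Qb$. Otherwise, a finite cover $B_0$ of the moduli curve carries a fibration $X_0\to B_0$ defined over $\Qb$ with the corresponding fibres. This fibration and the pencil of $X$ become birational over a common finite cover $B$ of their bases. Then $X_0\times_{B_0}B$ dominates $X$.
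\end{proof}

\section{The order of the gap}\label{sec:examples}

We need a ball quotient that maps onto an abelian surface. Let $S$ be Hirzebruch's ball quotient \cite{H}, obtained by adjoining to $\CC(\PP^2)$ the fifth roots of the ratios of the six lines of a complete quadrilateral. Each triple of concurrent lines gives a map from $S$ to the Fermat quintic, which covers a curve $C$ of genus $2$. Two triples give a surjection $S\to C\times C$, and hence a surjection $a:S\to A$ onto the Jacobian of $C$. Replacing $A$ by an \'etale cover, we may assume that $a$ is surjective on fundamental groups.

Let $S_n\to S$ be the pullback of multiplication by $n$ on $A$. It is a connected \'etale cover of degree $n^4$, with a map $a_n:S_n\to A$ of the same degree as $a$. Fix a finite map $A\to\PP^2$, and let $\ell_n$ be the pullback of a line to $S_n$. Then $n^2\ell_n$ is numerically the pullback of $\ell_1$. Therefore
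\begin{equation}\label{Sn}
K_{S_n}^2=n^4K_S^2,\qquad K_{S_n}\ell_n=n^2K_S\ell_1,\qquad \ell_n^2=\ell_1^2 .
\end{equation}

\begin{proposition}\label{sharp}
Let $Y$ be a smooth projective surface. There are surfaces $X_n$ with ample canonical class, and surjections $\pi_n:X_n\to Y$, such that $K_{X_n}^2$ has order $n^4$ and $k(X_n)$ has order $n^2$. For any ample divisor $H$ on $Y$, the number $K_{X_n}\cdot\pi_n^*H$ has order $n^2$.
\end{proposition}

\begin{proof}
It is enough to treat one $H$. We choose it to be the pullback of a line under a finite map $Y\to\PP^2$ of degree $d$, with $Q=K_Y+3H$ ample. Compose this map with a general automorphism of $\PP^2$, and put $X_n=S_n\times_{\PP^2}Y$.

This surface is smooth by Kleiman's transversality theorem, and connected by the Fulton--Hansen theorem \cite[Section 3.3]{Laz}. Its normal bundle in $S_n\times Y$ is the pullback of $T_{\PP^2}$. Omitting pullbacks from the notation, we get
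\[
K_{X_n}=K_{S_n}+Q,\qquad c_2(X_n)=c_2(S_n)+K_{S_n}Q+\gamma,
\]
where $\gamma\in H^4(Y)$ does not depend on $n$. In particular $K_{X_n}$ is ample.

The degree of $\pi_n$ is $\ell_1^2$, so the terms that come from $Y$ alone do not depend on $n$. Since $3c_2(S_n)=K_{S_n}^2$, the formulas \eqref{Sn} give
\begin{align*}
\delta(X_n)&=n^2(QH)(K_S\ell_1)+O(1),\\
K_{X_n}^2&=d\,n^4K_S^2+O(n^2),\\
K_{X_n}\cdot\pi_n^*H&=d\,n^2K_S\ell_1+O(1).
\end{align*}
Here $QH>0$ and $K_S\ell_1>0$, and the proposition follows.
\end{proof}

This proves Theorem~\ref{main}b) and the last assertion of Theorem~\ref{ample}. Applied to a surface from Corollary~\ref{examples}, it also shows that the exponent $2$ in Corollary~\ref{descent} cannot be lowered.

\section{Conclusion}

If a surface is not arithmetically fibred, the surfaces that dominate it approach the line $K^2=9\chi$ to a distance of order $\sqrt\chi$, and no closer. In particular, on any fixed line $K^2=9\chi-k$, a surface with large $\chi$ can be transcendental only by being, up to a finite cover, a base change of a fibration defined over a number field. This applies to the line $K^2=9\chi-18$ of \cite{RR} as soon as $K^2>2688\cdot 18^2$.

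\begin{remark}
The second alternative of Corollary~\ref{descent} does occur on that line. The Albanese fibres of the Cartwright--Steger surface have genus $19$ \cite{CKY}. Pull this fibration back by an isogeny, and take a double cover branched along two smooth fibres (compare \cite{V}). The result has $k=18$ and arbitrarily large $\chi$. It is transcendental when the two fibres are very general.
\end{remark}

Our method starts from a deformation, so it says nothing further about surfaces defined over $\Qb$. The converse of Theorem~\ref{main}a) would be an approximate form of Belyi's theorem for surfaces, and we leave it open.

\begin{question}
Is every surface defined over $\Qb$ dominated by minimal surfaces of general type with $\chi\to\infty$ and $k=o(\sqrt\chi)$?
\end{question}

\end{document}
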